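\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{examples*}{Examples}

\title{Degeneracies without the weak Kan condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient horn-filling condition for an arbitrary semisimplicial set to admit degeneracies. It applies to the semisimplicial version of weak complicial sets, and so to $(\infty,n)$-categories. Under the weak Kan condition, it is enough that each vertex be the source of a cartesian edge and the target of a cocartesian edge. We also show that any two simplicial sets with the same underlying semisimplicial set are categorically equivalent. Examples mark the limits of these results; one of them answers a question of Oldervoll.
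\end{abstract}

\maketitle

\section{Statement of the main results}

A \emph{simplicial structure} on a semisimplicial set $X$ is a choice of degeneracies which, together with the given faces, makes $X$ a simplicial set. One exists if $X$ satisfies the Kan condition, by Rourke--Sanderson \cite{RS} and McClure \cite{McC}. Steimle \cite[Theorem 1.2]{Ste} proved that one exists if $X$ is a \emph{quasi-semicategory} (all inner horns have fillers) and every vertex carries an idempotent edge which is both cartesian and cocartesian. Abouzaid--Blumberg \cite[Proposition 6.13]{AB} gave a variant, and Oldervoll \cite{Old} recently compared such unitality conditions for semisimplicial spaces. All these results assume inner horn fillers, which already excludes the nerves of most 2-categories. In this note we treat arbitrary semisimplicial sets.

We write $\Lambda^n_k\subset\Delta^n$ for the semisimplicial horn and simplex, and call $k$ the \emph{tip} of the horn. The simplicial $n$-simplex, with all its degenerate simplices, is $\Delta[n]$. Maps are semisimplicial unless they are called simplicial. Let $J$ be the simplicial set whose $m$-simplices are all words of length $m+1$ in the letters $0,1$. A \emph{homotopy} is a map defined on $S\times J$; thus a simplicial homotopy equivalence is in particular a categorical equivalence.

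A \emph{partition} of $[n]$ will mean an equivalence relation $R$ whose classes, the \emph{blocks}, are intervals. For monotone $\alpha\colon[m]\to[n]$, the partition $\alpha^*R$ relates $i,j$ if $R$ relates $\alpha(i),\alpha(j)$.

\begin{definition}
\begin{enumerate}[(i)]
\item A \emph{marking} of $X$ assigns to each $x\in X_n$ a partition $R(x)$ of $[n]$ such that
\begin{equation}\label{eq:marking}
\alpha^*R(x)\subset R(\alpha^*x)
\end{equation}
for all injective monotone $\alpha$. A simplicial structure is \emph{adapted} to the marking if \eqref{eq:marking} holds for all monotone $\alpha$. A map $f$ is \emph{marked} if $R(x)\subset R(f(x))$ for all $x$.
\item For a partition $R$ of $[n]$, let $\Lambda^n_{k,R}\subset\Delta^n_R$ be the horn and the simplex with the marking $\alpha\mapsto\alpha^*R$. A \emph{unit horn} in $X$ is a marked map $\Lambda^n_{k,R}\to X$, where the block of $k$ in $R$ has at least two elements. The marking of $X$ is \emph{fibrant} if every unit horn extends to a marked map $\Delta^n_R\to X$.
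\end{enumerate}
\end{definition}

One should think of $R(x)$ as recording the directions in which $x$ is weakly degenerate. Simplices with partitions are the objects of Kock's fat Delta \cite{Kock}.

\begin{examples*}
\begin{enumerate}[(i)]
\item If $X$ satisfies the Kan condition, then giving each simplex a single block is a fibrant marking.
\item In a simplicial set, write $x=\sigma^*x'$ with $\sigma$ surjective and $x'$ non-degenerate. Taking the fibres of $\sigma$ as the blocks of $R(x)$ gives a fibrant marking (Lemma \ref{lem:necessity}).
\end{enumerate}
\end{examples*}

\begin{theorem}\label{thm:main}
A semisimplicial set has a simplicial structure if and only if it has a fibrant marking. Every fibrant marking admits an adapted simplicial structure, and any two of these are simplicially homotopy equivalent.
\end{theorem}

In general one cannot avoid quantifying over auxiliary data such as a marking: no condition that quantifies only over simplices characterizes the existence of degeneracies (\S\ref{sec:borel}). In the next three theorems, however, there is a natural marking.

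An edge $f$ of $X$ is an \emph{equivalence} if every horn $\Lambda^n_k\to X$, $n\geq2$, whose edge $\{k-1,k\}$ or $\{k,k+1\}$ is $f$ has a filler. It is \emph{cartesian} if this holds for $k=n$, and \emph{cocartesian} if it holds for $k=0$. It is \emph{idempotent} if some 2-simplex has all three faces equal to $f$.

\begin{theorem}\label{thm:equivalences}
Let $X$ be any semisimplicial set in which every vertex is an endpoint of an equivalence. Then $X$ has a simplicial structure whose degenerate edges are equivalences. For $s_0\colon X_0\to X_1$ one may prescribe any choice of idempotent equivalences $x\to x$.
\end{theorem}

In a quasi-semicategory the equivalences are the edges which are cartesian and cocartesian, so this contains Steimle's theorem. In that setting it is known that a supply of equivalences produces idempotent ones; see \cite{Har,Hen,Sat,Old}. We show that neither equivalences nor endomorphisms need be assumed.

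\begin{theorem}\label{thm:onesided}
A quasi-semicategory has a simplicial structure if and only if every vertex is the source of a cartesian edge and the target of a cocartesian edge.
\end{theorem}

A \emph{semicomplicial set} is a semisimplicial set with distinguished \emph{thin} simplices that satisfies Verity's lifting conditions \cite{Ver}; we recall them in \S\ref{sec:complicial}.

\begin{theorem}\label{thm:complicial}
Every semicomplicial set has a simplicial structure in which all degenerate simplices are thin. The resulting weak complicial set is unique up to homotopy equivalence.
\end{theorem}

Saturation and $n$-triviality involve only faces and thin simplices, so this applies to the complicial model of $(\infty,n)$-categories. Henry \cite[\S5.5]{Hen} constructed the homotopy theory of semicomplicial sets and compared it with Verity's. That comparison is up to weak equivalence, whereas Theorem \ref{thm:complicial} puts degeneracies on the given object.

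Finally, the uniqueness theorem \cite[Theorem 1.4]{Ste} for quasi-categories holds without any hypothesis.

\begin{theorem}\label{thm:uniqueness}
Any two simplicial sets with the same underlying semisimplicial set are categorically equivalent, that is, weakly equivalent in the Joyal model structure.
\end{theorem}

This is closely related to Tanaka's description \cite{Tan} of a quasi-category as a localization of the free simplicial set on its underlying semisimplicial set.

Sections \ref{sec:existence} and \ref{sec:uniqueness} prove relative forms of Theorem \ref{thm:main}, and section \ref{sec:applications} deduces the other theorems. Section \ref{sec:examples} contains counterexamples. The last of them shows that Steimle's theorem fails for quasi-unital inner Kan spaces, a question left open in \cite[\S1]{Old}.

\section{The relative existence theorem}\label{sec:existence}

A \emph{marked simplicial set} is a marked semisimplicial set with an adapted simplicial structure. Subsets carry the induced marking, and (fibre) products are marked by $R(x,y)=R(x)\cap R(y)$. We give every simplex of $\Delta[0]$ and of $J$ a single block. A marked map $p\colon X\to Y$ is a \emph{fibration} if every commutative square of marked maps
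\[\xymatrix{
\Lambda^n_{k,R}\ar[r]\ar[d] & X\ar[d]^p\\
\Delta^n_R\ar[r]\ar@{.>}[ru] & Y
}\]
whose top map is a unit horn has a marked diagonal. Fibrations are stable under base change, and $X$ is fibrant if and only if $X\to\Delta[0]$ is a fibration.

\begin{theorem}\label{thm:relative}
Let $p\colon X\to Y$ be a fibration and $A\subset X$ a semisimplicial subset. Suppose that $A$ and $Y$ carry adapted simplicial structures for which $p|_A$ is simplicial. Then the structure on $A$ extends to an adapted simplicial structure on $X$ for which $p$ is simplicial.
\end{theorem}

The degeneracies can be prescribed up to any degree, and the only obstruction lies one degree higher. For $N=1$ it is idempotency. We write $\delta_i$ for the coface maps.

\begin{addendum}\label{addendum}
Let $N\geq1$. Suppose that $X_0,\dots,X_N$ are given an adapted $N$-truncated simplicial structure, compatible with $A$ and $p$. It extends to a structure as in Theorem \ref{thm:relative} if and only if, for all $n<N$, $x\in X_n$ and surjective $\sigma\colon[N+1]\to[n]$, there is $y\in X_{N+1}$ with
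\[d_iy=(\sigma\delta_i)^*x\ \text{ for all }i,\qquad p(y)=\sigma^*p(x),\qquad \sigma^*R(x)\subset R(y).\]
\end{addendum}

The case $A=\emptyset$, $Y=\Delta[0]$ of Theorem \ref{thm:relative} is the existence statement of Theorem \ref{thm:main}. Its converse is the following lemma.

\begin{lemma}\label{lem:necessity}
Example (ii) defines a fibrant marking on any simplicial set $X$.
\end{lemma}

\begin{proof}
Let $\rho$ be a surjection whose fibres form the partition $R$. By the Eilenberg--Zilber lemma, $R\subset R(x)$ if and only if $x$ is in the image of $\rho^*$. This implies \eqref{eq:marking}.

Let $h\colon\Lambda^n_{k,R}\to X$ be a unit horn. We index faces by subsets $S\subset[n]$ and write $\rho_S\colon S\to\rho(S)$ for the restriction. Then $h(S)$ is in the image of $\rho_S^*$. Two simplices in this image are equal if they agree on a subset $S'\subset S$ with $\rho(S')=\rho(S)$, because $\rho_S$ has a section with values in $S'$.

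Choose $l\neq k$ in the block of $k$, write $h([n]\setminus\{l\})=\rho_{[n]\setminus\{l\}}^*y$, and put $x=\rho^*y$. Then $R\subset R(x)$, and $x$ agrees with $h$ on $[n]\setminus\{l\}$. For $i\neq k,l$ it therefore agrees with $h$ on $[n]\setminus\{i,l\}$, and hence on $[n]\setminus\{i\}$. So $x$ is a marked filler.
\end{proof}

We turn to Theorem \ref{thm:relative}. The proofs in \cite{McC,Ste} construct one operator $s_k$ at a time. We instead construct all iterated degeneracies of a simplex at once, so that no simplicial identities have to be checked. From \cite{McC} we keep the idea of obtaining a degenerate simplex as the missing face of a horn.

We write a simplex of $\Delta[n]\times J$ as a tuple $w=(w_0|\cdots|w_n)$ of words in $0,1$, not all empty, where $w_i$ lists the $J$-coordinates of the vertices over $i$. Face maps delete a letter. Let $\pi\colon\Delta[n]\times J\to\Delta[n]$ be the projection.

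\begin{lemma}\label{lem:extension}
Let $p\colon X\to Y$ be a fibration, let $R$ be a partition of $[n]$, and mark $\Delta[n]$ by $\alpha\mapsto\alpha^*R$. Let $b\colon\Delta[n]\to Y$ be a marked map. Then any marked lift $h$ of $b$ on the semisimplicial subset $B=\partial\Delta[n]\cup\{\id_{[n]}\}$ extends to a marked lift on $\Delta[n]$.
\end{lemma}

\begin{proof}
Let $W\subset\Delta[n]\times J$ consist of those $w$ in which each $w_i$ has the form $0^a$ or $0^a1$, with $a\geq0$. Let $W'\subset W$ consist of $(0|\cdots|0)$ and all $w$ in which some $w_i$ is empty. Both are semisimplicial subsets, and
\[\Delta[n]\times\{0\}\subset W,\qquad B\times\{0\}\subset W',\qquad \pi(W')=B.\]
It therefore suffices to extend $h\pi$ from $W'$ to a marked lift of $b\pi$ on $W$.

The \emph{index} of $w\in W\setminus W'$ is the least $i$ such that $w_i$ is not the one-letter word $0$. Call $w$ \emph{upper} if $w_i=0^a1$ with $a\geq1$. Otherwise $w_i=1$ or $w_i=0^a$ with $a\geq2$, and we call $w$ \emph{lower}. The \emph{pivot} of an upper simplex is the letter $0$ of $w_i$ if $a=1$, and the letter $1$ of $w_i$ if $a\geq2$. Deleting the pivot is an index-preserving bijection from upper to lower simplices; we call its value the \emph{partner}.

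There are finitely many upper simplices in each dimension. Order them by increasing dimension and, within a dimension, by decreasing index. Adjoin them to $W'$ in this order, each together with its partner. If $w$ is upper of dimension $d$, then deleting a letter other than the pivot gives one of the following:
\begin{itemize}
\item a simplex of $W'$;
\item an upper simplex of dimension $d-1$;
\item when $w_i=01$ and its letter $1$ is deleted, a simplex of dimension $d-1$ and larger index.
\end{itemize}
All of these have been adjoined before $w$. So each step is a pushout along the horn of $w$ whose tip is the pivot. The word $w_i$ has at least two letters and lies in one block of $\pi(w)^*R$, so this is a unit horn. As $p$ is a fibration, the lift extends at each step.
\end{proof}

We need one observation on markings. Let $\sigma\colon[m]\to[n]$ be surjective, $y\in X_m$ and $x\in X_n$. Any two elements with different images under $\sigma$ lie in the image of a common section. Hence \eqref{eq:marking} gives
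\begin{equation}\label{eq:sections}
\delta^*y=x\text{ for all sections $\delta$ of $\sigma$}\quad\Longrightarrow\quad R(y)\subset\sigma^*R(x).
\end{equation}
In particular $R(\sigma^*x)=\sigma^*R(x)$ in any marked simplicial set.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
We construct semisimplicial subsets $A=A^{-1}\subset A^0\subset\cdots$ of $X$ with compatible adapted simplicial structures, such that $p|_{A^n}$ is simplicial and $A^n$ contains all simplices of dimension $\leq n$. Their union then proves the theorem.

Suppose that $A^{n-1}$ is given, and let $x\in X_n$ lie outside it. The faces of $x$ define a simplicial map $\partial\Delta[n]\to A^{n-1}$. Together with $x$, this is a lift on $B$ of the simplicial map $\Delta[n]\to Y$ classifying $p(x)$. Both maps are marked for $R=R(x)$, since the structures on $A^{n-1}$ and $Y$ are adapted. Lemma \ref{lem:extension} extends the lift to a marked map $\varphi_x\colon\Delta[n]\to X$.

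Let $P$ be the simplicial set obtained from $A^{n-1}$ by attaching one copy of $\Delta[n]$ for each such $x$. The $\varphi_x$ and the inclusion of $A^{n-1}$ define a semisimplicial map $\varphi\colon P\to X$, and $p\varphi$ is simplicial.

We claim that $\varphi$ is injective. The simplices of $P$ outside $A^{n-1}$ are the pairs $(x,\sigma)$ with $\sigma$ a surjection onto $[n]$. For each section $\delta$ of $\sigma$ we have $\delta^*\varphi_x(\sigma)=x$. Hence $\varphi_x(\sigma)\notin A^{n-1}$. If $\varphi_x(\sigma)=\varphi_{x'}(\tau)$, then $x=\varphi_{x'}(\tau\delta)$. As $x\notin A^{n-1}$, the map $\tau\delta\colon[n]\to[n]$ is surjective. So $\tau\delta=\id$ and $x=x'$. Every element of the domain of $\sigma$ is in the image of some section, so $\tau=\sigma$. This proves the claim.

Let $A^n=\varphi(P)$, with the simplicial structure of $P$. For $y=\varphi_x(\sigma)$ and any monotone $\beta$, observation \eqref{eq:sections} gives
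\[\beta^*R(y)\subset(\sigma\beta)^*R(x)\subset R(\varphi_x(\sigma\beta))=R(\beta^*y).\]
So this structure is adapted.
\end{proof}

\begin{proof}[Proof of the Addendum]
For necessity take $y=\sigma^*x$. Conversely, we arrange inductively that the structure on $A^n$ agrees with the prescribed one. It is enough to achieve $\varphi_x(\alpha)=\alpha^*x$ for all $\alpha\colon[m]\to[n]$ with $m\leq N$, when $n\leq N$. This is automatic for $n=N$.

For $n<N$, consider the steps in Lemma \ref{lem:extension} which adjoin the upper simplices of dimension $\leq N+1$. They come first, and after them all simplices of $W$ of dimension $\leq N$ are present. In these steps, send each $w$ of dimension $\leq N$ to $\pi(w)^*x$, and each upper $w$ of dimension $N+1$ to a simplex $y$ as in the hypothesis, with $\sigma=\pi(w)$. This is a marked lift, and it extends $h\pi$ by induction. Carry out the remaining steps as before.
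\end{proof}

\section{The relative uniqueness theorem}\label{sec:uniqueness}

A homotopy is \emph{under $A$} if it is constant on $A$, and \emph{over $Y$} if its composite with the map to $Y$ is constant. The next theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:reluniq}
Let $X^0$ and $X^1$ be two simplicial structures as in Theorem \ref{thm:relative}. There are marked simplicial maps $f\colon X^0\to X^1$ and $g\colon X^1\to X^0$ which are inverse up to marked simplicial homotopies. Each of $f$ and $g$ is joined to $\id_X$ by a marked semisimplicial homotopy. All maps and homotopies are under $A$ and over $Y$.
\end{theorem}

The proof uses the following lemma; compare Feller's iso-horns \cite{Fel}.

\begin{lemma}\label{lem:homotopylifting}
Let $q$ be a simplicial map of marked simplicial sets which is a fibration, and let $S'\subset S$ be marked simplicial sets. In the category of marked simplicial sets, $q$ has the right lifting property against $S\times\{0\}\cup S'\times J\subset S\times J$.
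\end{lemma}

\begin{proof}
By induction over skeleta and \eqref{eq:sections}, we may assume that $S=\Delta[n]$, marked by $\alpha\mapsto\alpha^*R$, and $S'=\partial\Delta[n]$. The missing non-degenerate simplices are the $w\neq(0|\cdots|0)$ in which each $w_j$ is a non-empty alternating word.

Define the index $i$ as before. Now call $w$ upper if $w_i$ begins with $0$, and take this first letter as the pivot. Deleting the pivot is an index-preserving bijection onto the other missing non-degenerate simplices. Adjoin the pairs in the same order as before. If $w$ is upper of dimension $d$, deleting any other letter gives a simplex of the initial subset, an upper simplex of dimension $d-1$, a non-degenerate simplex of larger index, or a degeneracy of a simplex of dimension $\leq d-2$. All of these are already present.

So each step is a pushout along a simplicial horn whose tip lies in a block with at least two elements. A marked lift on $w$ exists because $q$ is a fibration. The simplicial extension it determines is marked because the structure on the domain of $q$ is adapted.
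\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reluniq}]
As in \cite{Ste}, we interpolate over $J$. Apply Theorem \ref{thm:relative} to the fibration $X\times J\to Y\times J$ and the subset
\[X^0\times\{0\}\ \cup\ X^1\times\{1\}\ \cup\ A\times J.\]
We obtain a marked simplicial set $Z$, with underlying semisimplicial set $X\times J$, whose fibre over $\epsilon\in\{0,1\}$ is $X^\epsilon$.

Let $c_\epsilon\colon J\times J\to J$ be given on vertices by $c_\epsilon(t,0)=t$ and $c_\epsilon(t,1)=\epsilon$. By Lemma \ref{lem:homotopylifting}, the map $((x,t),u)\mapsto(p(x),c_\epsilon(t,u))$ lifts to a marked simplicial homotopy $H_\epsilon\colon Z\times J\to Z$ which starts at the identity, is constant on $X^\epsilon$, and is $\id_A\times c_\epsilon$ on $A\times J\times J$. It ends at a retraction $r_\epsilon\colon Z\to X^\epsilon$.

Put $f=r_1|_{X^0}$ and $g=r_0|_{X^1}$. The restriction of $r_0H_1$ to $X^0\times J$ is a homotopy from the identity to $gf$. Composing $H_1|_{X^0\times J}$ instead with the semisimplicial projection $Z\to X$ gives a homotopy from $\id_X$ to $f$. Both are under $A$ and over $Y$. The other two homotopies are obtained symmetrically.
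\end{proof}

We can also make maps preserve degeneracies. For quasi-categories this is due to Tanaka \cite{Tan}.

\begin{corollary}\label{cor:maps}
Let $q\colon D\to E$ be a simplicial map of marked simplicial sets which is a fibration, and let $S'\subset S$ be marked simplicial sets. Let $\varphi\colon S\to D$ be a marked map such that $q\varphi$ and $\varphi|_{S'}$ are simplicial. Then $\varphi$ is homotopic, under $S'$ and over $E$, to a marked simplicial map.
\end{corollary}

\begin{proof}
The projection $X=S\times_ED\to S$ is a fibration. The graph $\gamma\colon S\to X$ of $\varphi$ identifies $S$, with its marking, with a subset of $X$. By Theorem \ref{thm:relative} there is an adapted structure $X^0$ over $S$ for which $\gamma$ is simplicial. Let $X^1$ be the fibre product structure. The two agree on $\gamma(S')$, so Theorem \ref{thm:reluniq} gives $f\colon X^0\to X^1$ under $\gamma(S')$ and over $S$. Take the composite of $f\gamma$ with the projection to $D$.
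\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Equivalences and quasi-semicategories}

\begin{lemma}\label{lem:twoofthree}
Let $\tau$ be a 2-simplex of a semisimplicial set $X$.
\begin{enumerate}[(i)]
\item If two edges of $\tau$ are equivalences, so is the third.
\item Let $X$ be a quasi-semicategory. If $d_0\tau$ and $d_1\tau$ are cartesian, so is $d_2\tau$. Dually, if $d_2\tau$ and $d_1\tau$ are cocartesian, so is $d_0\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write unions of vertex sets by juxtaposition. Let $V=uvw$ be the vertex set of $\tau$, in some order, where $uv$ is the edge in question. We must fill a horn with tip $u$ and vertex set $Tuv$, where $T\neq\emptyset$ and $u,v$ are consecutive. Order $TV$ so that $V$ is an interval, and extend the horn and $\tau$ to the simplex $TV$ as follows.

Choose $z\in\{u,v\}$ adjacent to $w$ in $V$. For each non-empty proper subset $S\subset T$, in order of increasing size, fill first $Szw$ and then $SV$, both times with tip $z$. Then fill $Tuw$ with tip $u$, next $Twv$ with tip $w$, and finally $TV$ with tip $w$. At each step exactly the horn in question has already been defined. The face $Tuv$ of the result is the required filler.

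In case (i), each of these horns has dimension $\geq2$, and one of the equivalences $uw$, $vw$ joins its tip to a neighbouring vertex. So the fillers exist.

In the cartesian case of (ii), the order is $T<v<u<w$ and $z=u$. The horns with tip $u$ are inner. The remaining two have the last vertex as tip, and their last edges are $vw=d_1\tau$ and $uw=d_0\tau$. So again the fillers exist.
\end{proof}

Define the \emph{canonical marking} of $X$ by putting $i$ and $i+1$ in the same block of $R(x)$ if and only if the edge $\{i,i+1\}$ of $x$ is an equivalence. By Lemma \ref{lem:twoofthree}(i), we have $R\subset R(x)$ if and only if all edges of $x$ within blocks of $R$ are equivalences. It follows that this is a marking. It also follows that a simplicial structure, on $X$ or on a subset, is adapted if and only if its degenerate edges are equivalences of $X$.

\begin{proof}[Proof of Theorem \ref{thm:equivalences}]
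We show that the canonical marking is fibrant. A unit horn of dimension $n\geq2$ has a filler by the definition of equivalence. The filler is marked: for $n\geq3$ all its edges lie in the horn, and for $n=2$ we use Lemma \ref{lem:twoofthree}(i).

For $n=1$ it suffices to find an equivalence $x\to x$ at each vertex. If $f\colon x\to y$ is an equivalence, fill the horn $\Lambda^2_2$ with $d_0=d_1=f$. The third edge is an equivalence $x\to x$, by the lemma. The case $f\colon y\to x$ is dual.

Now apply Theorem \ref{thm:relative}. The last statement is the case $N=1$ of Addendum \ref{addendum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Degenerate edges of a quasi-category are cartesian and cocartesian by \cite{Joy}, so the condition is necessary.

Conversely, let $f\colon x\to y$ be cartesian. There is a 2-simplex $\tau$ with $d_0\tau=d_1\tau=f$, and $e=d_2\tau\colon x\to x$ is cartesian by Lemma \ref{lem:twoofthree}(ii). Dually, a cocartesian edge with target $x$ yields a cocartesian edge $e'\colon x\to x$.

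Fill an inner horn to get a 2-simplex $\rho$ with $d_2\rho=e'$ and $d_0\rho=f$. The faces $(d_0,d_1,d_2)=(\tau,\rho,\rho)$ form a horn $\Lambda^3_3$ with last edge $f$. The remaining face of a filler has edges $(d_0,d_1,d_2)=(e,e',e')$. By Lemma \ref{lem:twoofthree}(ii), $e$ is also cocartesian. So $e$ is an equivalence, and Theorem \ref{thm:equivalences} applies.
\end{proof}

\subsection{Arbitrary simplicial sets}

We use the following results of Joyal; see \cite{Joy} and \cite[2.2.5.1, 2.4.1.5, 2.4.6.5]{HTT}. The Joyal model structure has the monomorphisms as cofibrations and the quasi-categories as fibrant objects. In a quasi-category, the equivalences are the edges that are invertible in the homotopy category. A simplicial map of quasi-categories is a Joyal fibration if and only if it lifts inner horns and lifts equivalences to equivalences with prescribed source (equivalently, target). In that case it also lifts the horns $\Lambda^n_0$ and $\Lambda^n_n$, $n\geq2$, whose first, respectively last, edge is an equivalence.

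Thus a Joyal fibration of quasi-categories is a fibration for the canonical markings. Moreover, being such a Joyal fibration depends only on the underlying semisimplicial map.

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $C$ and $C'$ be simplicial structures on $X$, with degeneracies $s_i$ and $s'_i$. For a vertex $x$, the 2-simplex $s'_0s_0x$ has faces $(s_0x,s_0x,s'_0x)$. Hence every simplicial map from $C$ to a quasi-category sends the degenerate edges of $C'$ to equivalences. The same holds with $C$ and $C'$ exchanged.

Choose a trivial cofibration $C\subset D$ into a quasi-category, and mark $D$ canonically. Then $C'$ is an adapted structure on the subset $X$. By Theorem \ref{thm:relative} it extends to an adapted structure $D'$ on the underlying semisimplicial set of $D$. By Theorem \ref{thm:main}, $D$ and $D'$ are categorically equivalent. It remains to show that $C'\subset D'$ is a trivial cofibration.

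Factor it as a trivial cofibration $C'\subset E'$ followed by a Joyal fibration $q\colon E'\to D'$. Now $C$ is an adapted structure on the subset $X$ of $E'$. By Theorem \ref{thm:relative} it extends to a structure $E$ for which $q\colon E\to D$ is simplicial. This map is again a Joyal fibration, so it has a simplicial section $\varphi$ extending $C\subset E$.

The map $\varphi$ preserves equivalences. So, viewed as a map $D'\to E'$, it is a marked section of $q$ which is simplicial on $C'$. Corollary \ref{cor:maps} replaces it by a simplicial section extending $C'\subset E'$. Therefore $C'\subset D'$ is a retract of $C'\subset E'$.
\end{proof}

\subsection{Semicomplicial sets}\label{sec:complicial}

Let $X$ be a semisimplicial set with a set of \emph{thin} simplices of positive dimension. An $n$-simplex, or a horn $\Lambda^n_k\to X$, is \emph{$k$-admissible} if all its faces containing $\{k-1,k,k+1\}\cap[n]$ are thin. Here a simplex counts as a face of itself. We call $X$ \emph{semicomplicial} if the following hold.
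\begin{description}
\item[C1] Every $k$-admissible horn $\Lambda^n_k\to X$, $n\geq1$, has a thin filler.
\item[C2] If $x\in X_n$ is $k$-admissible, $n\geq2$, and those of $d_{k-1}x$, $d_{k+1}x$ which exist are thin, then $d_kx$ is thin.
\end{description}
A weak complicial set \cite{Ver} is the same as a semicomplicial set with a simplicial structure whose degenerate simplices are thin. Maps of weak complicial sets must preserve thinness, and homotopies must send $(x,u)$ to a thin simplex whenever $x$ is thin.

\begin{proof}[Proof of Theorem \ref{thm:complicial}]
Put $i$ and $i+1$ in the same block of $R(x)$ if and only if all faces of $x$ containing both are thin. It suffices to check \eqref{eq:marking} for $d_jx$ and two consecutive vertices of it. The only non-trivial case is that $j-1,j,j+1$ lie in one block of $R(x)$. Let $F$ be a face containing $j-1$ and $j+1$ but not $j$. Then C2 applies to the face $F\cup\{j\}$ at the vertex $j$, and shows that $F$ is thin. So we have a marking.

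Call a block \emph{large} if it has at least two elements. Directly from the definition:
\begin{itemize}
\item[$(*)$] A map from a marked semisimplicial set to $X$ is marked if and only if it sends every simplex with a large block to a thin simplex.
\end{itemize}

Consider a unit horn with tip $k$, and let $l=k\pm1$ lie in the block of $k$. All faces of the horn containing $k$ and $l$ are thin, so by C1 there is a thin filler $x$. By $(*)$ it remains to see that $d_kx$ is thin if the face opposite $k$ in $\Delta^n_R$ has a large block. In that case $n\geq2$. The face opposite $l$ has the same block sizes and lies in the horn, so $d_lx$ is thin. The faces $d_ix$ with $i\neq k,l$ are thin as well, and C2 applies. Thus the marking is fibrant.

A simplicial structure is adapted if and only if all degenerate simplices are thin. Indeed, in an adapted structure a degenerate simplex has a large block. For the converse, apply $(*)$ to the map $\Delta[n]\to X$ classifying $x$, with the marking $\alpha\mapsto\alpha^*R(x)$. Existence now follows from Theorem \ref{thm:main}.

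For uniqueness we use Theorem \ref{thm:reluniq}. It suffices to prove the following: if $H\colon X\times J\to X$ is marked, $x$ is thin and $H(x,0\cdots0)$ is thin, then $H(x,u)$ is thin for all $u$. This shows first that $f$ and $g$ preserve thinness, and then that the simplicial homotopies do.

Let $u$ and $u'$ differ only in position $i$. Choose $\tilde u$ with $d_{i+1}\tilde u=u$ and $d_i\tilde u=u'$, and put $y=H(s_ix,\tilde u)$, using either adapted structure. All faces of $y$ containing $i$ and $i+1$ are thin. By C2 at $i$ and at $i+1$, the face $d_{i+1}y=H(x,u)$ is thin if and only if $d_iy=H(x,u')$ is. Changing one letter at a time proves the claim.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Auxiliary data are necessary in Theorem \ref{thm:main}}\label{sec:borel}

Let $T$ be a non-empty tree of finite sequences of natural numbers. An $n$-simplex of $X^T$ is a function $\lambda$ assigning to each non-empty $S\subset[n]$ a sequence $\lambda(S)\in T$ of length $|S|-1$, subject to one rule: if $|S|\geq2$ and all $\lambda(S\setminus\{i\})$, $i\in S$, equal the same $t$, then $\lambda(S)$ extends $t$. Faces are given by restriction.

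We claim that $X^T$ has a simplicial structure if and only if $T$ has an infinite branch. Given a structure, the values $(s_0^nv)([n])$ for the unique vertex $v$ form a branch. Given a branch $b$, let $(\alpha^*\lambda)(S)$ be $\lambda(\alpha S)$ if $\alpha$ is injective on $S$, and otherwise the initial segment of $b$ of length $|S|-1$. This is functorial in $\alpha$. It respects the rule: if $\alpha$ is not injective on $S$, then either $|S|=2$ and $t$ is empty, or $\alpha$ is not injective on some $S\setminus\{i\}$.

All $X^T$ lie in one countable semisimplicial set, and whether a simplex belongs to $X^T$ depends on finitely many nodes of $T$. Consider a condition built from equations between faces, quantifiers over simplices, and countable Boolean operations; the hypotheses of Theorems \ref{thm:equivalences} and \ref{thm:onesided} are of this kind. The trees $T$ for which $X^T$ satisfies it form a Borel set. But the set of trees with an infinite branch is not Borel \cite[27.1]{Kec}. So no such condition characterizes the semisimplicial sets with a simplicial structure.

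\subsection{Outer horns do not suffice in Theorem \ref{thm:equivalences}}

Let $X\subset\Delta[2]$ consist of the monotone sequences not containing $0112$ as a subsequence. Each edge $ii$ is idempotent. A horn $\Lambda^n_0\to X$ with first edge $ii$ has a filler $w$ in $\Delta[2]$. If $w$ contained $0112$, so would $d_1w$; hence $w\in X$. So $ii$ is cocartesian, and dually it is cartesian. But $X$ has no simplicial structure, since $s_1(012)$ would have to be $0112$. Thus the weak Kan condition cannot simply be deleted from Steimle's theorem.

\subsection{The directions matter in Theorem \ref{thm:onesided}}

Consider the non-unital category $\mathcal C$ with objects $x,y$, morphism sets
\[\mathcal C(y,y)=\mathcal C(x,y)=\{0,1\},\qquad\mathcal C(y,x)=\mathcal C(x,x)=\{0\},\]
and composition by multiplication. In its nerve, an edge is cartesian (cocartesian) if postcomposition (precomposition) with it is bijective on morphism sets. The object $y$ has an identity, $0\colon x\to x$ is cartesian, and $1\colon x\to y$ is cocartesian. So each vertex is both source and target of a cartesian edge, and is the source of a cocartesian edge. But $x$ has no identity, so the nerve has no simplicial structure. The opposite category gives the dual example.

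\subsection{Theorem \ref{thm:uniqueness} does not give a homotopy equivalence}

Permutations of $n+1$ letters are the $n$-simplices of a semisimplicial set, with faces given by deleting an entry and renumbering. Its two edges are the ascent $12$ and the descent $21$, and a simplex is determined by its edges. It has two simplicial structures, in which degeneracies replace an entry by an ascending, respectively descending, run of consecutive values.

Call a permutation \emph{twin-free} if no two adjacent entries have consecutive values. Let $X$ consist of the permutations all of whose twin-free faces (of any codimension) are faces of $24153$. A twin-free face of $\alpha^*x$ is a face of $x$, so the two structures restrict to structures $X^+$ and $X^-$ on $X$.

A simplicial map $J\to X^+$ sends both non-degenerate edges to ascents. Indeed, the simplex $010$ shows that they are not both descents. If exactly one were, then $010101$ or $101010$ would map to the twin-free permutation $142536\notin X$.

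Now let $H\colon S\times J\to X^+$ be simplicial, and let $a\to b$ be an edge of $S$. Since ascents compose to ascents, the image of the edge $(a,t)\to(b,u)$ over it does not depend on $t$ and $u$. So $H$ is a constant homotopy. The same argument applies to $X^-$.

A simplicial homotopy equivalence $X^+\to X^-$ would therefore be an isomorphism. It would exchange the two edges, and so send $24153$ to $42513$. But this permutation is twin-free and is not a face of $24153$, so it does not lie in $X$.

\subsection{Inner Kan spaces}

Oldervoll \cite[\S1]{Old} calls a semisimplicial object $X$ in the $\infty$-category of spaces a \emph{quasi-unital inner Kan space} if inner horns have fillers up to homotopy and each vertex has an idempotent equivalence. He leaves open whether every such $X$ underlies a simplicial space. The answer is no.

Fix $r\geq0$. In degrees $\leq r+1$, let $X_r=S^1$, let all other $X_n$ be points, and let all face maps be constant at the base point. Define $X$ in higher degrees by right Kan extension. The map $X_n\to X(\partial\Delta^n)$ is an equivalence for $n>r+1$. For $n\leq r+1$ its target is a point or a torus. So it is surjective on $\pi_0$ for all $n$.

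Consequently $X(L)\to X(K)$ is surjective on $\pi_0$ for each inclusion $K\subset L$ of finite semisimplicial sets. In particular all horns have fillers up to homotopy, so all edges are equivalences. Taking for $L$ the 2-skeleton of the terminal semisimplicial set, and for $K$ its vertex, shows that each vertex has an idempotent edge. But degeneracies would make $X_r=S^1$ a retract of the point $X_{r+1}$. For $r\geq2$, this example even has contractible spaces of vertices and edges.

\end{document}
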